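\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Canonical cohomology over an arbitrary space of one-forms}
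\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $d$, let $V\subseteq H^1(X,\OO_X)$ be a complex subspace, and put
\[
Q_X \ =\ \bigoplus_{i=0}^d H^i(X,\omega_X),\qquad E\ =\ E_V\ =\ \textstyle\bigwedge^\bullet V .
\]
Cup product makes $Q_X$ a graded $E$-module.\footnote{As in \cite{lps}, $V$ has degree $-1$, a group $H^i$ has degree $-i$, and $N(j)_\ell=N_{j+\ell}$.} We call a graded module \emph{linear} if it is generated in degree $0$ and its minimal free resolution is linear.

When $V$ is all of $H^1(X,\OO_X)$, Lazarsfeld and Popa \cite{lp} showed that the regularity of $Q_X$ is the dimension $k$ of the general Albanese fiber. For projective $X$, Lazarsfeld, Popa and Schnell \cite{lps} refined this to a decomposition $Q_X=\bigoplus_{j=0}^kQ^j(j)$ with each $Q^j$ linear. Their summands come from the higher direct images of $\omega_X$ on the Albanese variety, and the generic vanishing theorem needed in the K\"ahler case was later supplied by Pareschi, Popa and Schnell \cite{pps}. The same method works whenever $V=f^*H^1(T,\OO_T)$ for a map $f$ to a complex torus, but there are only countably many such subspaces. For the others there is no map along which to push forward, and the conclusion does not pass formally to subspaces (Example \ref{ex:formal}).

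In this paper we show that the decomposition exists for every $V$, and that it persists in a large class of modules derived from $Q_X$. Let $\overline V\subseteq H^0(X,\Omega^1_X)$ be the conjugate space of one-forms, and set
\[
k(V)\ =\ d-\operatorname{rank}\bigl(\overline V\otimes\OO_X\to\Omega^1_X\bigr).
\]
This is the dimension of the general leaf of the foliation defined by $\overline V$, whose leaves need not be closed.

\begin{theoremalpha}\label{A}
Let $V\subseteq H^1(X,\OO_X)$ be any subspace.
\begin{enumerate}
\item[(i)] There is a decomposition of $E$-modules
\[
Q_X\ =\ \bigoplus_{j=0}^{k(V)}Q^j(j),
\]
with every $Q^j$ linear and $Q^{k(V)}\neq0$. Given a K\"ahler class $\kappa$, one may take $Q^j(j)$ to be the submodule generated by the classes $\kappa^j\beta$, where $\beta$ is a holomorphic $(d-j)$-form with $\overline V\wedge\beta=0$.
\item[(ii)] Let $Q$ be obtained from $Q_X$ by finitely many operations
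\[
N\mapsto UN,\qquad N\mapsto N/UN,\qquad N\mapsto\Tor^{E_U}_m(\CC,N),
\]
the subspace $U\subseteq H^1(X,\OO_X)$ being chosen freely at each step. Then $Q$ is also a direct sum of shifts of linear $E$-modules.
\end{enumerate}
\end{theoremalpha}

\noindent Part (ii) goes beyond \cite{lps} even for $V=H^1(X,\OO_X)$. For instance, if $X$ has maximal Albanese dimension, then $IQ_X$ has a linear resolution for every product $I$ of ideals generated by linear forms. For a torus this is Gandini's exterior analogue \cite{gandini} of a theorem of Conca and Herzog \cite{ch}.

The linear summands decompose further. Under the BGG correspondence, a linear $E_U$-module $N$ corresponds to a graded module $M(N)$ over $\Sym U^\vee$.

\begin{theoremalpha}\label{B}
Let $Q$ be any of the modules in Theorem \ref{A}. Up to shift, every indecomposable summand of the $E$-module $Q$ has the form $E\otimes_{E_U}N$, where $U\subseteq V$ is a subspace and $N$ is a linear $E_U$-module with $M(N)$ torsion-free.
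\end{theoremalpha}

\noindent For $Q=Q_X$ and $V$ pulled back from a torus, this is the local counterpart of the Chen--Jiang decomposition \cite{cj}, \cite{pps}. When $\dim V=2$ it is best possible: we list the modules it allows and show that all of them occur (Proposition \ref{pencils}). We do not know which modules occur when $\dim V\ge3$.

There is also a statement for the whole Hodge diamond. Here one cannot ask for linear summands, since $H^*(C,\OO_C)$ is cyclic with quadratic relations when $C$ is a curve of genus at least $2$. We call a module \emph{balanced} if both it and its dual are $0$-regular, with no restriction on the degrees in which it lives. A module concentrated in non-positive degrees is balanced exactly when it is linear.

\begin{theoremalpha}\label{C}
For every $p$ and every subspace $V\subseteq H^1(X,\OO_X)$, the $E$-module $\bigoplus_q H^q(X,\Omega_X^p)$ is a direct sum of shifts of balanced modules.
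\end{theoremalpha}

\noindent For $V=H^1(X,\OO_X)$ this corresponds to the generic Nakano vanishing theory of \cite{ps} and \cite{pps}, which rests on Hodge modules.

The proofs use neither direct images nor generic vanishing. The K\"ahler identities imply that the matrix of anticommutators $vw^*+w^*v$ on $Q_X$ is semipositive in the sense of Nakano. A Bochner formula for the complex computing $\Tor$ then shows that all syzygies are represented by tensors whose entries are minimal generators of $Q_X$, and this gives the splitting and the linearity at once. The linear algebra is developed in \S1 and applied to Theorems \ref{A} and \ref{B} in \S2. Theorem \ref{C} requires in addition a degeneration of the K\"ahler class, and is proved in \S3. In \S4 we extend Theorems \ref{A} and \ref{B} to semipositive, possibly singular, coefficients.

\section{Preliminaries}

In this section $V$ is any finite-dimensional complex vector space, $E=E_V$, and $S=\Sym V^\vee$. All $E$-modules are graded and finite-dimensional, so the Krull--Schmidt theorem applies to them.

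\medskip\noindent
{\bf The Cartan complex and the BGG correspondence.}
We recall some standard material from \cite{aah} and \cite{efs}. Let $Q$ be an $E$-module, and let $U\subseteq V$ be a subspace with basis $e_1,\dots,e_r$. Write $C_m=C^U_m(Q)$ for the space of symmetric $m$-tensors on $U^\vee$ with values in $Q$, that is, of families $u=(u_{a_1\dots a_m})$ of elements of $Q$, symmetric in the indices. The formula
\[
(\delta u)_I\ =\ \sum_a e_au_{aI},
\]
where $I$ runs over sequences of length $m-1$, defines the \emph{Cartan complex}. Its homology is $\Tor^{E_U}_m(\CC,Q)$, and families with entries in $Q_{-j}$ contribute to the degree $-m-j$. The entrywise action of $V$ anticommutes with $\delta$, so each $\Tor$ is again an $E$-module.

Take $U=V$. The module $Q$ is \emph{$0$-regular} if $\Tor^E_m(\CC,Q)_{-m-j}=0$ for all $m$ and all $j>0$, and it is linear if this holds for all $j\ne0$. Let $\widehat Q$ be the dual module, and let $x_a$ be the basis dual to $e_a$. The graded dual of $C^V_\bullet(Q)$ is the BGG complex
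\[
\LL(\widehat Q)\ =\ \Bigl(S\otimes\widehat Q,\ \sum x_a\otimes e_a\Bigr).
\]
We write $M(Q)$ for its total homology. Multiplication by $\ell\in V^\vee$ on $M(Q)$ is dual to contraction of symmetric tensors with $\ell$. If $Q$ is linear, then $\LL(\widehat Q)$ is the minimal free resolution of $M(Q)$, so that $M(Q)$ determines $Q$.

\medskip\noindent
{\bf Semipositive modules.}
Give $Q$ a Hermitian inner product for which the graded pieces are orthogonal. Write $v^*$ for the adjoint of multiplication by $v\in V$, and $\{\ ,\ \}$ for the anticommutator. For $\xi=\sum v_i\otimes u_i\in V\otimes Q$, set
\begin{align*}
\Phi(\xi)\ &=\ \sum_{i,j}\langle v_j^*u_i,v_i^*u_j\rangle,\\
\Theta(\xi)\ &=\ \sum_{i,j}\bigl\langle\{v_i,v_j^*\}u_i,u_j\bigr\rangle\ =\ \Bigl\|\sum_i v_iu_i\Bigr\|^2+\Phi(\xi).
\end{align*}
Both are Hermitian forms on $V\otimes Q$.

\begin{definition}
The module $Q$, with its inner product, is \emph{semipositive} if $\Theta\ge0$.
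\end{definition}

\noindent A semipositive $E$-module is clearly semipositive over every $E_U$. We give $C_m^U$ the norm $\|u\|^2=\sum\|u_{a_1\dots a_m}\|^2$, and write $u_{\bullet I}=\sum_ae_a\otimes u_{aI}\in V\otimes Q$. The following Bochner formula holds for any inner product on $Q$.

\begin{lemma}\label{bochner}
For $u\in C_m^U$ one has
\begin{align}
(m+1)\|\delta^*u\|^2\ &=\ \sum_b\|e_b^*u\|^2+m\sum_I\Phi(u_{\bullet I}),\label{b1}\\
m\|\delta u\|^2+(m+1)\|\delta^*u\|^2\ &=\ \sum_b\|e_b^*u\|^2+m\sum_I\Theta(u_{\bullet I}).\label{b2}
\end{align}
\end{lemma}

\begin{proof}
The element $\delta^*u$ is the symmetrization of the tensor $T_{bJ}=e_b^*u_J$. Since $T$ is already symmetric in its last $m$ indices,
\[
(m+1)\,\delta^*u\ =\ T+\sum_{s=1}^m\tau_sT,
\]
where $\tau_s$ exchanges $b$ with the $s$-th index of $J$. Symmetrization is an orthogonal projection, so $\|\delta^*u\|^2=\langle T,\delta^*u\rangle$. Each $\langle T,\tau_sT\rangle$ equals $\sum_I\Phi(u_{\bullet I})$, which proves \eqref{b1}. Adding $m\|\delta u\|^2$ gives \eqref{b2}.
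\end{proof}

The space $\HH^U_m=\ker\delta\cap\ker\delta^*\subseteq C_m^U$ of harmonic elements maps isomorphically onto the homology. Put
\[
G_U\ =\ (UQ)^\perp\ =\ \bigcap_a\ker e_a^* .
\]

\begin{proposition}\label{harmonic}
Let $Q$ be semipositive.
\begin{enumerate}
\item[(i)] $\HH^U_m$ consists of the cycles with entries in $G_U$.
\item[(ii)] The harmonic part of a cycle is its entrywise orthogonal projection to $G_U$.
\item[(iii)] $\HH^U_m$ is stable under $w^*$ for every $w\in V$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $u$ is harmonic, every term on the right of \eqref{b2} vanishes, so the entries of $u$ lie in $G_U$. Conversely $\delta^*$ kills any family with entries in $G_U$. This proves (i), and (ii) follows because boundaries have entries in $UQ$.

The operator $w^*$ anticommutes with the $e_a^*$, so it preserves $G_U$. This settles (iii) for $m=0$. If $m\ge1$ and $u$ is harmonic, \eqref{b2} also gives $\Theta(u_{\bullet I})=0$. Since $\Theta$ is semidefinite, $u_{\bullet I}$ is then $\Theta$-orthogonal to $w\otimes Q$, that is, $\sum_a\{e_a,w^*\}u_{aI}=0$. Thus $\delta w^*u=-w^*\delta u=0$, and (i) applies.
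\end{proof}

From now on we write
\[
G=G_V,\qquad G_j=G\cap Q_{-j},\qquad R=\ker(V\otimes G\to Q).
\]

\begin{theorem}\label{split}
If $Q$ is semipositive, then $Q=(E\otimes G)/ER=\bigoplus_jEG_j$, and each $(EG_j)(-j)$ is linear.
\end{theorem}

\begin{proof}
The map $E\otimes G\to Q$ is a minimal free cover, so its kernel $K$ satisfies $K/VK\cong\Tor_1^E(\CC,Q)$. The subspace $R\subseteq K$ injects into $K/VK$, because $VK\subseteq\bigwedge^{\ge2}V\otimes G$. By Proposition \ref{harmonic} we have $R=\HH^V_1$, so $R$ and $K/VK$ have the same dimension. Hence $K=ER$. Since $R$ is the direct sum of its intersections with the spaces $V\otimes G_j$, it follows that $Q=\bigoplus EG_j$.

The Cartan complex splits accordingly. A homogeneous harmonic element has its entries in a single $G_j$, and is therefore a cycle in $C^V_\bullet(EG_j)$. Such elements span the whole homology. So the homology of $C^V_\bullet(EG_j)$ is spanned by cycles with entries of degree $-j$, as required.
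\end{proof}

\medskip\noindent
{\bf Operations on semipositive modules.}
An arbitrary quotient of a semipositive module need not be semipositive, but the quotients that appear in the Cartan complex are.

\begin{proposition}\label{operations}
If $Q$ is semipositive and $U\subseteq V$, then the $E$-modules $UQ$, $Q/UQ$ and $\Tor^{E_U}_m(\CC,Q)$ admit semipositive inner products.
\end{proposition}

\begin{proof}
We first treat the module $\overline C_m=C_m/\delta C_{m+1}$, identified with $\ker\delta^*\subseteq C_m$. Each $v^*$ anticommutes with $\delta^*$, so the adjoint of $v$ on $\overline C_m$ is the restriction of $v^*$.

Let $\xi=\sum v_i\otimes u^i$ with $u^i\in\ker\delta^*$. Write $\sum v_iu^i=z-\delta y$, with $\delta^*z=0$ and $y\in C_{m+1}$ orthogonal to $\ker\delta$. In particular $\delta^*y=0$. We have to show that $\|z\|^2+\Phi(\xi)\ge0$. For each sequence $I$ of length $m$, consider
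\[
\zeta_I\ =\ \sum_iv_i\otimes u^i_I+y_{\bullet I}\ \in\ V\otimes Q .
\]
Multiplication sends $\zeta_I$ to $z_I$, so the semipositivity of $Q$ gives
\[
0\le\sum_I\Theta(\zeta_I)=\|z\|^2+\Phi(\xi)+2\operatorname{Re}\sum_{i,a,I}\langle e_a^*u^i_I,v_i^*y_{aI}\rangle+\sum_I\Phi(y_{\bullet I}).
\]
The middle sum equals $\sum_i\langle\delta^*u^i,v_i^*y\rangle=0$. The last sum is $\le0$, by \eqref{b1} applied to $y$. Thus $\overline C_m$ is semipositive.

In the orthogonal decomposition $\ker\delta^*=\HH_m^U\oplus\im\delta^*$, both summands are stable under all $v^*$, the first by Proposition \ref{harmonic}. This is therefore an orthogonal decomposition of the $E$-module $\overline C_m$, and both summands are semipositive. The first is $\Tor_m^{E_U}(\CC,Q)$, which is $Q/UQ$ for $m=0$. For $m=1$, the map $(-1)^{\deg}\delta$ identifies the second with $UQ$.
\end{proof}

\medskip\noindent
{\bf Indecomposable summands.}
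We need two further properties of $M(Q)$. The proof of the first follows the argument of Green and Lazarsfeld \cite{gl} for the linearity of cohomology support loci.

\begin{lemma}\label{primes}
If $Q$ is semipositive, every associated prime of $M(Q)$ is generated by linear forms.
\end{lemma}

\begin{proof}
The inner product identifies $P=\widehat Q$ antilinearly with $Q$, the action of $w$ on $P$ corresponding to $w^*$. Fix $0\neq v\in V$. By Proposition \ref{harmonic}, the space $\HH_1^{\CC v}=\ker v\cap\ker v^*$ corresponds to a submodule $P'\subseteq P$. It is killed by $v$, and maps isomorphically onto the homology of $(P,v)$. Thus $\LL(P/P')$ is a bounded complex of free modules whose fiber at the point $v\in\operatorname{Spec}S$ is exact. It follows that $M(Q)$ and the homology of $\LL(P')$ have isomorphic localizations at $v$.

The differential of $\LL(P')$ can be written as $\sum(x_a-x_a(v))\otimes e_a$. Its homology is therefore graded with respect to the variables $x_a-x_a(v)$, and its associated primes define cones with vertex $v$. Consequently the variety of an associated prime of $M(Q)$, which is a cone with vertex $0$, is also a cone with vertex at each of its other points. Such a variety is a linear subspace.
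\end{proof}

\begin{lemma}\label{hyperplane}
Let $Q$ be semipositive and $0\ne\ell\in V^\vee$. Then $Q=Q'\oplus Q''$, where $\ell$ acts as zero on $M(Q')$ and injectively on $M(Q'')$.
\end{lemma}

\begin{proof}
Let $U=\ker\ell$, with basis $e_a$, and choose $w\in V$ with $\ell(w)=1$. Let $\pi$ be the orthogonal projection onto $G_U$. Since $w^*G_U\subseteq G$, the formula $T=w^*\pi w$ defines a self-adjoint endomorphism of $G$, of degree zero. So $G=A\oplus B$, where
\[
A=\im T,\qquad B=\ker T=\{g\in G\mid wg\in UQ\}.
\]

Let $\rho=w\otimes g+\sum e_a\otimes g_a$ belong to $R$. Then $g\in B$. Multiplying the relation by $w$ shows that $(wg_a)$ is a cycle in $C^U_1$. By parts (ii) and (iii) of Proposition \ref{harmonic}, $(Tg_a)$ is a cycle as well. Hence $(1\otimes T)\rho\in R\cap(U\otimes A)$. The projection onto $A$ is a polynomial in $T$ without constant term, and therefore
\[
R=R_A\oplus R_B,\qquad R_A\subseteq U\otimes A,\quad R_B\subseteq V\otimes B .
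\]
By Theorem \ref{split}, $Q=EA\oplus EB$. The homology of $C^V_\bullet(EA)$ is spanned by families $u$ with entries in $A$ and all $u_{\bullet I}\in R_A$. Contraction with $\ell$ kills these, so $\ell$ acts as zero on $M(EA)$.

The module $EB$ is the direct sum of the modules $N=E\cdot(B\cap G_j)$. For each of them, $w(B\cap G_j)\subseteq UQ\cap N=UN$. Thus $VN=UN$, and $N$ is generated in degree $-j$ over $E_U$ as well. By Theorem \ref{split} for $E_U$ and the Krull--Schmidt theorem, $N(-j)$ is linear over $E_U$, just as it is over $E$. Contraction with $\ell$ gives an exact sequence
\[
0\to C^U_\bullet(N)\to C^V_\bullet(N)\to C^V_{\bullet-1}(N)\to0 .
\]
Its connecting map sends a class with entries of degree $-j$ to one with entries of degree $-j-1$, and so it vanishes. Hence contraction is surjective on homology, and $\ell$ is injective on $M(N)$.
\end{proof}

\begin{theorem}\label{fine}
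Up to shift, every indecomposable summand of a semipositive module has the form $E\otimes_{E_U}N$, with $N$ linear over $E_U$ and $M(N)$ torsion-free over $\Sym U^\vee$.
\end{theorem}

\begin{proof}
Let $N'$ be such a summand. By Theorem \ref{split} we may assume that it is linear. By Lemma \ref{hyperplane} and the Krull--Schmidt theorem, each linear form acts on $M(N')$ either as zero or injectively. Those acting as zero form a subspace $U^\perp\subseteq V^\vee$. By Lemma \ref{primes}, the ideal $(U^\perp)$ is the only associated prime of $M(N')$, so this module is torsion-free over $\Sym U^\vee$.

Contraction with $U^\perp$ kills $\Tor^E_1(\CC,N')=\ker(V\otimes N'_0\to N'_{-1})$. The relations of $N'$ therefore lie in $U\otimes N_0'$. If $N$ is the $E_U$-module with the same presentation, then $N'=E\otimes_{E_U}N$. Since $E$ is free over $E_U$, the inclusion $C^U_\bullet(N)\subseteq C^V_\bullet(N')$ is a quasi-isomorphism. Thus $N$ is linear and $M(N)=M(N')$.
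\end{proof}

\section{Decomposition over an arbitrary subspace}

Fix a K\"ahler form $\kappa$ on $X$, and let $\Lambda$ be the adjoint of multiplication by $\kappa$. For any $(0,1)$-form $v$, acting on forms by wedge product, one has the pointwise K\"ahler identities
\begin{equation}\label{k1}
[\Lambda,v]=\ii\,\bar v^*,\qquad[\Lambda,\bar v]=-\ii\,v^* .
\end{equation}
Identify $H=H^*(X,\CC)$ with the space of harmonic forms, with its $L^2$ inner product. Cup product with $v\in H^1(X,\OO_X)$ is wedge product followed by harmonic projection. As $\Lambda$ commutes with that projection, \eqref{k1} also holds for the operators on $H$. Applying $[\Lambda,-]$ to the relation $\{v,\bar w\}=0$ yields
\begin{equation}\label{k2}
\{v,w^*\}\ =\ \{\bar v^*,\bar w\},
\end{equation}
both on forms and on $H$.

\begin{proposition}\label{positive}
The module $Q_X=\bigoplus_qH^{d,q}$ is semipositive over $\bigwedge^\bullet H^1(X,\OO_X)$.
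\end{proposition}

\begin{proof}
Multiplication by a $(1,0)$-class kills $H^{d,q}$. So by \eqref{k2},
\begin{equation}\label{square}
\Theta\Bigl(\sum v_i\otimes u_i\Bigr)=\sum_{i,j}\langle\bar v_j\bar v_i^*u_i,u_j\rangle=\Bigl\|\sum_i\bar v_i^*u_i\Bigr\|^2,
\end{equation}
which is non-negative.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
By Propositions \ref{positive} and \ref{operations}, all the modules in question are semipositive over the full exterior algebra, hence over $E_V$. Theorems \ref{split} and \ref{fine} therefore apply, and it only remains to identify the spaces $G_j\subseteq H^{d,j}$ for $Q=Q_X$.

By the hard Lefschetz theorem, every class in $H^{d,j}$ is $\kappa^j\beta$ for a unique holomorphic $(d-j)$-form $\beta$. Since $\beta$ is primitive, \eqref{k1} gives for $j\geq 1$
\[
v^*(\kappa^j\beta)=-\ii\,\bar v\,\Lambda(\kappa^j\beta)=-\ii\,j\,\kappa^{j-1}(\bar v\wedge\beta).
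\]
By hard Lefschetz again, $\kappa^j\beta\in G_j$ if and only if $\overline V\wedge\beta=0$. For $j=0$ both conditions are automatic.

Let $r=d-k(V)$, and choose $\alpha_1,\dots,\alpha_r\in\overline V$ independent at a general point. A form killed by $\overline V$ is divisible by $\alpha_1\wedge\dots\wedge\alpha_r$ at such a point, so $G_j=0$ for $j>k(V)$. The form $\alpha_1\wedge\dots\wedge\alpha_r$ is itself killed by $\overline V$, so $G_{k(V)}\ne0$.
\end{proof}

\begin{remark}
Let $F_j\subseteq Q_X$ be the submodule generated by the $H^i(X,\omega_X)$ with $i\le j$. In any decomposition as in Theorem \ref{A}(i), one has $Q^j(j)\cong F_j/F_{j-1}$. The summands are thus unique up to isomorphism, and they agree with those of \cite{lps} in the situation considered there.
\end{remark}

\medskip\noindent
{\bf Pencils of one-forms.}
Suppose that $\dim V=2$. For $a\ge0$, let
\[
K_a\ =\ \Sym^aV^\vee\oplus\Sym^{a-1}V^\vee,
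\]
placed in degrees $0$ and $-1$, with $V$ mapping the first summand to the second by differentiation. Thus $K_0=\CC$.

\begin{proposition}\label{pencils}
As $X$ and the two-dimensional subspace $V\subseteq H^1(X,\OO_X)$ vary, the indecomposable summands of $Q_X$ are, up to shift, exactly the modules
\[
E,\qquad E/vE\quad(0\ne v\in V),\qquad K_a\quad(a\ge0).
\]
\end{proposition}

\begin{proof}
Apply Theorem \ref{B}. If $\dim U\le1$, then $M(N)$ is free, so $N=\CC$ and we obtain $E$ or $E/vE$. If $U=V$, then $M(N)$ has projective dimension at most one, and hence a resolution $0\to S(-1)^b\to S^c\to M(N)\to0$. It follows that $M(N)=\bigoplus_{m\ge0}H^0(\PP^1,\mathcal F(m))$ for a globally generated vector bundle $\mathcal F$. Indecomposability forces $\mathcal F=\OO(a)$ with $a\ge0$. The minimal resolution of the resulting module is $\LL(\widehat K_a)$, so $N\cong K_a$.

Conversely, $E$ occurs for an abelian surface, and $K_0$ for a curve of genus $3$. Let $C$ be a curve of genus $2$. The module $E/vE$ occurs for the product of $C$ with an elliptic curve, if $V$ is spanned by a class $v$ from $C$ and a class from the other factor. For $a\ge1$, take $X=C^a$, with $V=H^1(C,\OO_C)$ embedded diagonally. As $Q_C=K_1$, the complex $\LL(\widehat Q_X)$ is the $a$-th tensor power of $\LL(\widehat K_1)$, and it sheafifies to a resolution of $\OO_{\PP^1}(a)$. By the first part of the proof, $K_a$ must be a summand of $Q_X$.
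\end{proof}

We end this section with three examples that delimit Theorem \ref{A}.

\begin{example}\label{ex:formal}
Let $N=\CC^3\oplus\CC^3$, in degrees $0$ and $-1$, with $e_3$ acting by the identity matrix and $e_1,e_2$ by arbitrary matrices. Then $\LL(\widehat N)$ is an injective map $S^3\to S^3$, so $N$ is linear. For $U=\langle e_1,e_2\rangle$, we can arrange that $N\cong K_1\oplus E_U/\bigwedge^2U$ over $E_U$. The second summand is indecomposable and is not linear.
\end{example}

\begin{example}
The K\"ahler hypothesis cannot be dropped. On the Iwasawa threefold, $\omega_X$ is trivial, $V=H^1(X,\OO_X)$ has dimension $2$, and the cup product on $V$ vanishes. So $H^0(X,\omega_X)$ generates the non-linear module $E/\bigwedge^2V$.
\end{example}

\begin{example}
Some choice, such as that of $\kappa$, is unavoidable, even for $V=H^1(X,\OO_X)$. Let $C$ be a connected \'etale double cover of a curve of genus $2$, with involution $\sigma$. Let $A$ be its Prym elliptic curve, and define $g\colon C\to A$ by $g(c)=2[c-\sigma c]$. The threefold $X=(C\times C\times A)/(\sigma,\sigma,-1)$ has the automorphism
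\[
\phi(c_1,c_2,y)=(c_1,c_2,y+g(c_1)),
\]
which acts trivially on $V$. By duality, a $\phi$-invariant decomposition of $Q_X$ would give a $\phi$-invariant complement in $H^0(X,\Omega^2_X)$ to the subspace killed by $\overline V$. This subspace consists of the forms coming from $C\times C$, and $\phi^*$ is the identity on it and on the quotient. However, $\phi^*$ moves $\alpha\wedge dy$ if $\alpha\ne0$ is an anti-invariant one-form on the second factor. So no such complement exists.
\end{example}

\section{Holomorphic forms of arbitrary degree}

We now prove Theorem \ref{C}. Let $e_a$ be a basis of $V$, let $f_a=\bar e_a$ be the corresponding holomorphic one-forms, and put $\eta=\ii\sum f_a\wedge e_a$. This is a closed semipositive form, and we use the K\"ahler forms $\kappa+t\eta$ with $t\to\infty$. The limit is an instance of the $SL_2$-orbit theory of \cite{schmid} and \cite{cks}. The filtration it produces is the perverse filtration of a nef class, as in \cite{dcm} and \cite{ahl}. Since we need to keep track of the odd classes $e_a$ and $f_a$, we give a direct construction.

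\medskip\noindent
{\bf The limit of the Hodge metrics.}
Let $h_t$ be the inner product on $H=H^*(X,\CC)$ defined by $\kappa+t\eta$, and let $\Lambda_t$ be the corresponding operator. These have the following properties.
\begin{enumerate}
\item[(a)] $h_t$ is a rational function of $t$.
\item[(b)] The $h_t$-norms of the operators $\kappa$, $t^{1/2}e_a$ and $t^{1/2}f_a$ are bounded in $t$.
\item[(c)] $\frac{d}{dt}h_t(u,u')=-h_t([\eta,\Lambda_t]u,u')$.
\end{enumerate}
Indeed, (a) holds because Weil's formula expresses the Hodge star on $H$ through the Lefschetz decomposition. Property (b) follows from the pointwise inequalities $\kappa\le\kappa+t\eta$ and $t\eta\le\kappa+t\eta$. For (c), choose at a point a coframe $\theta_i$, unitary for $\kappa+t\eta$, in which $\eta$ is diagonal with eigenvalues $\lambda_i$. On $\theta_I\wedge\bar\theta_J$, the operator $[\eta,\Lambda_t]$ acts by $\sum_{i\in I}\lambda_i+\sum_{j\in J}\lambda_j-\sum_i\lambda_i$. This is minus the logarithmic derivative of $|\theta_I\wedge\bar\theta_J|_t^2\,d\mathrm{vol}_t$, so the formula in (c) holds for fixed forms. It passes to $H$ because harmonic representatives minimize the norm, and because $\Lambda_t$ and its adjoint preserve harmonic forms.

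The subspaces $W^b=\{u\mid h_t(u,u)=O(t^{-b})\}$, for $b\in\mathbf Z$, form a finite decreasing filtration compatible with the Hodge decomposition. Choose a bigraded splitting $H=\bigoplus H_b$, and let $Y$ act on $H_b$ by the \emph{weight} $b$. Let $D$ act on $H^n(X,\CC)$ by $n-d$.

\begin{lemma}\label{limit}
The forms $g_t(u,u')=h_t(t^{Y/2}u,t^{Y/2}u')$ converge to a positive definite form $g$.
\end{lemma}

\begin{proof}
The entries of $g_t$ are bounded rational functions of $t^{1/2}$. Hence $g_t$ converges to a semidefinite form $g$, which is definite on each $H_b$, and $t\frac{d}{dt}g_t\to0$. By (c),
\begin{equation}\label{ode}
t\tfrac{d}{dt}g_t(u,u')=\tfrac12g_t(Yu,u')+\tfrac12g_t(u,Yu')-g_t(Z_tu,u'),
\end{equation}
where $Z_t=t^{-Y/2}[t\eta,\Lambda_t]t^{Y/2}$ has bounded $g_t$-norm by (b). If $u\in\ker g$, passing to the limit gives $g(Yu,u')=0$ for all $u'$. Thus $\ker g$ is stable under $Y$. It contains no eigenvector of $Y$, so it is zero.
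\end{proof}

Now conjugate the operators in (b) by $t^{-Y/2}$. They stay bounded for $g$, while a component that raises the weight by $c$ is multiplied by $t^{-c/2}$. So $\kappa$ only has components with $c\ge0$, and $e_a$, $f_a$ only have components with $c\ge1$. The conjugated operators converge to the components with $c=0$ and $c=1$ respectively.

Let $H_\infty$ denote the space $H$ with the inner product $g$ and these limit operators. We keep the letters $\kappa,e_a,f_a$ for them, and set
\[
\eta=\ii\sum f_ae_a,\qquad L=\kappa+\eta,\qquad\Lambda=L^* .
\]
The commutation rules of cup product, the relation $[L,\Lambda]=D$, and the identities \eqref{k1} and \eqref{k2} for $v,w\in V$ all pass to $H_\infty$.

\begin{lemma}\label{sl2}
On $H_\infty$, the operator $Y$ is self-adjoint, $(\kappa,D-Y,\kappa^*)$ is an $\mathfrak{sl}_2$-triple, and
\begin{equation}\label{Y}
Y\ =\ \sum_a(f_af_a^*-e_a^*e_a)\ =\ \sum_a(e_ae_a^*-f_a^*f_a).
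\end{equation}
\end{lemma}

\begin{proof}
Put $Z=[\eta,\Lambda]$. The limit of \eqref{ode} reads $2Z=Y+Y^*$. We have $[Y,L]=2\eta$, and also $[Z,L]=[\eta,[\Lambda,L]]=2\eta$. Hence $[Y^*,L]=2\eta$, or equivalently $[Y,\Lambda]=-2\eta^*$. The self-adjoint operator $T=[Y,Y^*]$ therefore satisfies
\[
T\ =\ 2[Y,Z]\ =\ 4Z-4[\eta,\eta^*].
\]
Since $\tr(TY)=\tr(TY^*)=0$, we find, with Hilbert--Schmidt norms,
\[
\tr(T^2)=-4\tr\bigl([T,\eta]\eta^*\bigr)=4\|[Y,\eta]\|^2-4\|[Y^*,\eta]\|^2 .
\]
Here $[Y,\eta]=2\eta$ and $\langle[Y^*,\eta],\eta\rangle=2\|\eta\|^2$, so the right side is $\le0$ by the Cauchy--Schwarz inequality. Thus $T=0$. Being normal with real eigenvalues, $Y$ is self-adjoint, and $Y=Z=[\eta,\eta^*]$.

It follows that $[\eta,\kappa^*]=0$ and $[\kappa,\eta^*]=0$, and hence $[\kappa,\kappa^*]=D-Y$. As $[D-Y,\kappa]=2\kappa$, we obtain an $\mathfrak{sl}_2$-triple. Finally, expanding $Y=[\eta,\Lambda]$ by \eqref{k1} gives the first expression in \eqref{Y}, and \eqref{k2} gives the second.
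\end{proof}

\medskip\noindent
{\bf Comparison with the limit.}
The next step is Deligne's splitting argument \cite{deligne}.

\begin{lemma}\label{deligne}
$H$ and $H_\infty$ are isomorphic as bigraded $E$-modules.
\end{lemma}

\begin{proof}
Let $P_\ell\subseteq H$ be the sum of the eigenspaces of $D-Y$ with eigenvalue $\le\ell$. For the original cup product operators, $P_\ell$ is a bigraded $E$-submodule, $\kappa P_\ell\subseteq P_{\ell+2}$, and $\gr^PH=H_\infty$. By Lemma \ref{sl2}, $\kappa^s\colon\gr^P_{-s}\to\gr^P_s$ is bijective for $s\ge0$. For $\ell\ge0$, consider the bigraded submodule
\[
\Pi_\ell=\{u\in P_{-\ell}\mid\kappa^su\in P_{s-1}\text{ for all }s>\ell\}.
\]
We claim that it maps isomorphically onto the primitive part $\ker\kappa^{\ell+1}\subseteq\gr^P_{-\ell}$.

If $u\in\Pi_\ell\cap P_{-s}$ with $s>\ell$, then $\kappa^su\in P_{s-1}$ forces $u\in P_{-s-1}$. This proves injectivity. For surjectivity, a lift $u$ of a primitive class satisfies $\kappa^su\in P_s$ for $s=\ell+1$. Whenever $\kappa^su\in P_s$, we can subtract an element of $P_{-s}$ to achieve $\kappa^su\in P_{s-1}$, and hence $\kappa^{s+1}u\in P_{s+1}$. This does not disturb the conditions for smaller $s$, so the claim follows by induction.

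The submodules $\kappa^s\Pi_\ell$, for $0\le s\le\ell$, thus lift the summands of the Lefschetz decomposition of $\gr^PH$. They give the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{deligne} we may work in $H_\infty$. Its $p$-th row is the direct sum of the eigenspaces of $D-Y$, and these are $E$-submodules. Let $N$ be one of them. On $N$ the weight differs from the cohomological degree by a constant, so after a shift we may assume that $N_{-b}$ has weight $b$. We show that $N$ is balanced.

Define a second $E$-module structure on $H_\infty$ by letting $e_a$ act as $f_a^*$. By \eqref{k2}, the two structures have the same form $\Theta$. We subtract the two instances of \eqref{b2}, as in the proof of the Akizuki--Nakano theorem. By \eqref{Y}, this gives
\[
m\|\delta u\|^2+(m+1)\|\delta^*u\|^2\ \ge\ \sum_a\bigl(\|e_a^*u\|^2-\|f_au\|^2\bigr)\ =\ \langle Yu,u\rangle
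\]
for all $u\in C_m^V(H_\infty)$. The weight spaces are orthogonal, and $\delta$ raises the weight by one. So the homology of the Cartan complex is graded by weight, and the inequality shows that it vanishes in positive weights. Thus $N$ is $0$-regular.

Passing to the dual module amounts to replacing $e_a$ and $f_a$ by their adjoints, and $Y$ by $-Y$. This preserves \eqref{k2} and \eqref{Y}, so the same argument shows that $\widehat N$ is $0$-regular.
\end{proof}

\section{General coefficients}

Semipositivity is the only geometric input in Theorems \ref{A} and \ref{B}, and it holds for many other adjoint sheaves. Let $F$ be a Nakano semipositive Hermitian vector bundle on $X$. Let $\mathcal L$ be a line bundle with a singular metric $h$ whose local weights are plurisubharmonic, and let $\mathcal J(h)$ be its multiplier ideal. Set
\[
Q\ =\ \bigoplus_{i=0}^dH^i\bigl(X,\omega_X\otimes F\otimes\mathcal L\otimes\mathcal J(h)\bigr).
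\]
Generic vanishing theorems with such coefficients were obtained by Mourougane \cite{mourougane} for smooth metrics, and by Fujino and Matsumura \cite{fm} for singular ones.

\begin{theorem}\label{twisted}
The module $Q$ is semipositive over $\bigwedge^\bullet H^1(X,\OO_X)$. For every subspace $V$, one has $Q=\bigoplus_{j=0}^{k(V)}Q^j(j)$ with $Q^j$ linear over $E_V$. Theorems \ref{A}(ii) and \ref{B} hold with $Q$ in place of $Q_X$.
\end{theorem}

We use the standard fact that $Q$ is computed by the complex of $L^2$ forms of type $(d,\bullet)$ with values in $F\otimes\mathcal L$, where $\db$ has its maximal domain \cite[Ch.~5]{demailly}. As the cohomology is finite-dimensional, $\db$ has closed range. So $Q$ is identified with the kernel of the self-adjoint operator $\DD=\db+\db^*$.

Define $\partial^*=\ii\,[\Lambda,\db]$ on currents. This operator does not involve the metric of the bundle. When that metric is smooth, it is the formal adjoint of the $(1,0)$-part of the Chern connection. We need the Bochner--Kodaira--Nakano inequality for the singular metric itself. A closely related estimate underlies the hard Lefschetz theorem of \cite{dps}.

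\begin{lemma}\label{bkn}
If $w$ is in the domain of $\DD$, then $\partial^*w$ is square-integrable and $\|\partial^*w\|\le\|\DD w\|$.
\end{lemma}

\begin{proof}
For a smooth Nakano semipositive metric on a complete K\"ahler manifold, this is the usual inequality, extended from compactly supported smooth forms by density in the graph norm. We reduce to that case.

First, the assertion is local. Choose smooth real functions $\chi_\alpha$ with small supports and $\sum\chi_\alpha^2=1$, and suppose the lemma holds for each $\chi_\alpha w$. Then $\partial^*w=\sum\partial^*(\chi_\alpha\cdot\chi_\alpha w)$ is square-integrable. On forms of type $(d,\bullet)$, both $[\DD,\chi_\alpha]$ and $[\partial^*,\chi_\alpha]$ multiply the pointwise norm by $|\db\chi_\alpha|$. As $\sum\chi_\alpha\,d\chi_\alpha=0$, we get
\[
\|\DD w\|^2-\|\partial^*w\|^2=\sum_\alpha\bigl(\|\DD(\chi_\alpha w)\|^2-\|\partial^*(\chi_\alpha w)\|^2\bigr)\ge0 .
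\]

So let $w$ have compact support in a coordinate ball, on which $h=e^{-\varphi}$ and $\varphi$ is the decreasing limit of smooth plurisubharmonic functions $\varphi_\nu$. We replace $X$ by this ball, with a complete K\"ahler metric equal to $\kappa$ near the support of $w$. A subscript $\nu$ refers to the weight $\varphi_\nu$. Put
\[
f=(\DD+\ii)w,\qquad w_\nu=(\DD_\nu+\ii)^{-1}f .
\]
By the smooth case and self-adjointness,
\begin{equation}\label{approx}
\|w_\nu\|_\nu^2+\|\partial^*w_\nu\|_\nu^2\le\|w_\nu\|_\nu^2+\|\db w_\nu\|_\nu^2+\|\db_\nu^*w_\nu\|_\nu^2=\|f\|_\nu^2\le\|f\|^2 .
\end{equation}
If $\|y_\nu\|_\nu$ is bounded, then along a subsequence $y_\nu e^{-\varphi_\nu/2}$ converges weakly to some $ye^{-\varphi/2}$ in unweighted $L^2$. By dominated convergence, $y_\nu\to y$ as currents, and $\langle y_\nu,z\rangle_\nu\to\langle y,z\rangle$ whenever $\|z\|<\infty$. Moreover $\|y\|\le\liminf\|y_\nu\|_\nu$.

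Apply this to the four sequences in \eqref{approx}, and let $w'$ be the limit of $w_\nu$. The limits of $\db w_\nu$ and $\partial^*w_\nu$ are $\db w'$ and $\partial^*w'$. For $z$ in the domain of $\db$, we may pass to the limit in $\langle w_\nu,\db z\rangle_\nu=\langle\db^*_\nu w_\nu,z\rangle_\nu$. So $w'$ is in the domain of $\db^*$, and $\db^*w'$ is the limit of $\db_\nu^*w_\nu$. Thus $(\DD+\ii)w'=f$, and therefore $w'=w$. Now \eqref{approx} gives
\[
\|w\|^2+\|\partial^*w\|^2\le\|f\|^2=\|w\|^2+\|\DD w\|^2 .\qedhere
\]
\end{proof}

The estimate in the next proof is similar to the one in Berndtsson's computation of the curvature of direct images \cite{berndtsson}.

\begin{proof}[Proof of Theorem \ref{twisted}]
Represent $v\in H^1(X,\OO_X)$ by the conjugate of a holomorphic one-form, and write $v^*$ for the pointwise adjoint. Applying $[\Lambda,-]$ to $\{\db,\bar v\}=0$ and using \eqref{k1}, we obtain
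\begin{equation}\label{comm}
\db v^*w+v^*\db w\ =\ -\bar v\wedge\partial^*w
\end{equation}
for $w$ of type $(d,\bullet)$. If $u$ is harmonic, then $\partial^*u=0$ by Lemma \ref{bkn}, so $v^*u$ is $\db$-closed. It is orthogonal to $\im\db$ as well, since wedge product with $v$ preserves $\im\db$. Thus $v^*u$ is harmonic, and $v^*$ restricts to the adjoint of cup product on $Q$.

Let $\xi=\sum v_i\otimes u_i$ with $u_i$ harmonic, and consider the forms
\[
\alpha=\sum v_i\wedge u_i,\qquad\beta=\sum\bar v_i^*u_i .
\]
The pointwise version of \eqref{square} gives $\|\alpha\|^2+\Phi(\xi)=\|\beta\|^2$. Write $\alpha=\alpha_0+\db w$, with $\alpha_0$ harmonic and $\db^*w=0$. Then
\[
\Theta(\xi)=\|\alpha_0\|^2+\Phi(\xi)=\|\beta\|^2-\|\db w\|^2 .
\]
By \eqref{comm} and Lemma \ref{bkn}, each $v_i^*w$ is in the domain of $\db$, and
\[
\|\db w\|^2=\langle\db w,\alpha\rangle=\sum_i\langle v_i^*\db w,u_i\rangle=-\langle\partial^*w,\beta\rangle\le\|\db w\|\,\|\beta\| .
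\]
Hence $\Theta(\xi)\ge0$, and the results of \S1 apply to $Q$.

It remains to bound $j$. An element of $G_j$ is a $(d,j)$-form killed almost everywhere by $v^*$ for all $v\in V$. At a general point, it involves only the $k(V)$ antiholomorphic differentials orthogonal to $V$. So $G_j=0$ for $j>k(V)$.
\end{proof}

\end{document}
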